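\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\F}{{\mathcal{F}}}
\renewcommand{\P}{{\mathcal{P}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\V}{{\mathcal{V}}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Connectivity and rigidity in normed spaces]{Connectivity and rigidity for frameworks with $\ell^\infty$ and other non-Euclidean distance constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sharp connectivity threshold is obtained for graph rigidity in normed spaces of every dimension. In any $d$-dimensional normed space with finitely many linear isometries, $d\geq2$, every $2d$-connected graph of sufficiently large minimum degree is rigid, and $2d$ is best possible. For $\ell^\infty$ distance constraints, $O(d\log^2 d)$ edge-disjoint spanning trees are shown to force rigidity with no further hypothesis. This is within a polylogarithmic factor of the value $d$ conjectured by Kitson and Power. The proofs combine new construction schemes for dense graphs with a body-bar theorem which requires no smoothness of the norm.
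\end{abstract}

\maketitle

\section{Introduction}
A central aim of rigidity theory is to decide, from the graph alone, whether a bar-joint framework in a given space can be rigid. In Euclidean space, complete answers are provided by Laman's counts in the plane (\cite{laman}) and by Tay's tree packing theorem for body-bar frameworks (\cite{tay}). For general graphs, connectivity gives a basic sufficient condition. Lov\'asz and Yemini \cite{ly} proved that $6$-connected graphs are rigid in the Euclidean plane, and Vill\'anyi \cite{vil} confirmed their conjecture that $d(d+1)$-connected graphs are rigid in $d$-dimensional Euclidean space. The value $d(d+1)$ cannot be lowered.

Suppose now that a norm on $\bR^d$ has only finitely many linear isometries, as do all polyhedral norms and all $\ell^q$ norms with $q\neq2$. The trivial motions are then the translations, and a rigid graph must contain $d$ edge-disjoint spanning trees. In the plane this condition is also sufficient (\cite{kp,kit,dew}), and for the $\ell^1$ and $\ell^\infty$ norms Kitson and Schulze \cite{ks} refined it to a characterisation of symmetric isostatic frameworks by symmetric tree packings. Kitson and Power conjectured that, for the $\ell^q$ norms with $q\ne2$, it remains sufficient in all dimensions (see \cite{kp,ck}). Partial results for $1<q<\infty$ appear in \cite{dkn}. Dewar and Kitson \cite{dk} characterised rigid graphs in a class of cylindrical $3$-dimensional spaces, which does not include $\ell^3_\infty=(\bR^3,\|\cdot\|_\infty)$. A particular difficulty with polyhedral norms is that rigidity is not a generic property (see \cite{kit,dew2}), so a suitable placement has to be found for each graph.

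Every $2d$-edge-connected graph has $d$ edge-disjoint spanning trees (\cite{nw,tut}), so the conjecture predicts a connectivity threshold of $2d$. The first main result establishes this threshold, for all of the above norms, among graphs of large minimum degree.

\begin{theorem}\label{GeneralThm}
Let $d\geq2$ and let $X$ be a $d$-dimensional normed space with finitely many linear isometries.
\begin{enumerate}[(A)]
\item There is a number $\delta(d)$, depending only on $d$, such that every $2d$-connected graph of minimum degree at least $\delta(d)$ is rigid in $X$.
\item There exist $(2d-1)$-connected graphs of arbitrarily large minimum degree which are not rigid in $X$.
\item Let the vertex set of a graph $G$ be partitioned into sets which induce rigid subgraphs, and suppose that the edges joining different parts form a forest in $G$ (for example, a matching). The following statements are equivalent.
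\begin{enumerate}[(i)]
\item $G$ is rigid in $X$.
\item The multigraph obtained by contracting each part contains $d$ edge-disjoint spanning trees.
\end{enumerate}
\end{enumerate}
\end{theorem}

The second main result concerns the $\ell^\infty$ norm. Here the degree bound can be made nearly linear in $d$, and high vertex-connectivity can be replaced by a tree packing.

\begin{theorem}\label{MaxThm}
There is an absolute constant $C$ with the following property. Let $d\geq2$ and $L=d(1+\ln d)^2$. A graph $G$ is rigid in $\ell^d_\infty$ if any one of the following conditions holds.
\begin{enumerate}[(A)]
\item $G$ contains at least $CL$ edge-disjoint spanning trees.
\item For some $0<\varepsilon\leq1$, $G$ is $(2+\varepsilon)d$-connected and has minimum degree at least $CL/\varepsilon$.
\item $G$ is $2d$-connected and has minimum degree at least $CdL$.
\end{enumerate}
\end{theorem}

Theorem \ref{GeneralThm}(C) is the analogue of Tay's theorem for these spaces; a version for the $\ell^q$ norms with $1<q<\infty$ was obtained in \cite{kp2}. Theorem \ref{MaxThm}(A) determines the number of spanning trees needed to force rigidity in $\ell_\infty^d$ up to a factor $O(\log^2d)$. In particular, edge-connectivity $O(d\log^2d)$ suffices. In Euclidean space, by contrast, quadratic vertex-connectivity is needed and no amount of edge-connectivity is enough. These results do not settle the conjecture of Kitson and Power itself, and the constant $\delta(d)=2^{O(d^2)}$ given by the proof is surely far from optimal.

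Section \ref{sec:schemes} presents two construction schemes which find well-organised bipartite subgraphs in any dense graph. They are converted into rigid placements in Sections \ref{sec:general} and \ref{sec:max}, where it is also shown how rigid subgraphs can be merged.


\section{Construction schemes for dense graphs}\label{sec:schemes}
Graphs are finite, simple and non-empty. A set {\em crosses} a partition if it is not contained in a single part. Each scheme produces a vertex set $Y$, together with further vertices $b$, called {\em hubs}, each of which has a designated set $M_b\subseteq Y$ of neighbours. A hub can be placed in several ways, and different placements impose different linear constraints on the velocities of $M_b$. The following lemma will be used to choose between them.

\begin{lemma}\label{RadoLemma}
Let $\P_1,\ldots,\P_d$ be partitions of a finite set $Y$ and let $(M_b)_{b\in B}$ be a finite family of subsets of $Y$. Suppose that, for each $i$ and $t$, every coarsening of $\P_i$ with $t$ parts is crossed by at least $d(t-1)$ members of the family. Let $\V$ be the space of maps $\phi:Y\to\bR^d$ such that each coordinate $\phi_i$ is constant on the parts of $\P_i$. For each $b$ let $\Lambda_b$ be a set of linear functionals on $(\bR^d)^Y$ whose common kernel is the space of maps which are constant on $M_b$.

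Then at most one functional may be chosen from each $\Lambda_b$ so that every map in $\V$ which is annihilated by the chosen functionals is constant.
\end{lemma}

\proof
Restrict all functionals to $\V$. By Rado's theorem (see \cite[\S11.2]{ox}), the largest number of linearly independent functionals which can be chosen, at most one for each $b$, is
\[\min_{F\subseteq B}\Big(|B\setminus F|+\rank\bigcup_{b\in F}\Lambda_b\Big).\]
Fix $F$. Let $t_i$ be the number of parts in the finest coarsening of $\P_i$ which is crossed by no $M_b$ with $b\in F$. The rank above is $\dim\V-\sum_it_i$, and $|B\setminus F|\geq d(\max_it_i-1)\geq\sum_it_i-d$. Thus $\dim\V-d$ independent functionals can be chosen. They all vanish on the constant maps, and the result follows.
\endproof

Both schemes begin with a standard sampling argument.

\begin{lemma}\label{SampleLemma}
Let $c,h,m$ be positive integers and let $G=(V,E)$ satisfy $|E|\geq32cm^2h|V|$. Then there exist disjoint vertex sets $A_1,\ldots,A_m,B$ such that,
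\begin{enumerate}[(i)]
\item every vertex of $B$ has at least $h$ neighbours in each $A_j$, and,
\item $|B|>c(|A_1|+\cdots+|A_m|)$.
\end{enumerate}
\end{lemma}

\proof
By passing to a subgraph it may be assumed that the minimum degree is at least $32cm^2h$. Assign the vertices independently to at most one of $A_1,\ldots,A_m$, with probability $1/(4cm)$ for each set. Let $B$ consist of the unassigned vertices which have at least $h$ neighbours in every $A_j$. The number of neighbours of a given vertex in $A_j$ is binomial with mean $\nu\geq8mh$. By Chebyshev's inequality it is less than $h$ with probability at most $4/\nu\leq1/(2m)$. So each vertex lies in $B$ with probability at least $\frac34\cdot\frac12$, and $|B|-c\sum_j|A_j|$ has expectation at least $(\frac38-\frac14)|V|>0$.
\endproof

\subsection{A scheme for general norms}

\begin{proposition}\label{SchemeOne}
Let $m\geq2$ and let $G=(V,E)$ satisfy $|E|\geq32dm^2|V|$. Then there exist disjoint non-empty vertex sets $Y_1,\ldots,Y_m,B$, and for each $b\in B$ a set $M_b$ consisting of one neighbour of $b$ from each $Y_j$, with the following property. Every partition of $Y=Y_1\cup\cdots\cup Y_m$ into $t$ parts is crossed by at least $d(t-1)$ of the sets $M_b$.
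\end{proposition}

\proof
Apply Lemma \ref{SampleLemma} with $c=d$ and $h=1$, and let $M_b$ consist of one neighbour of $b$ from each $A_j$. Replace $B$ by a minimal non-empty subset for which $|B|\geq d(|Y|-1)$, where $Y=\bigcup_{b\in B}M_b$, and let $Y_j=Y\cap A_j$. By minimality, a non-empty proper subset $P$ of $Y$ contains at most $d(|P|-1)$ of the sets $M_b$. Hence at least $d(|Y|-1)-d(|Y|-t)$ of them cross a given partition into $t\geq2$ parts.
\endproof

\subsection{A scheme for the $\ell^\infty$ norm}
In the first scheme each hub supplies one constraint, and so there must be about $d$ hubs for every vertex of $Y$. In the second scheme most hubs supply at least $d-1$ constraints, all in a single coordinate, and a small reserve of hubs is kept back for use in Lemma \ref{RadoLemma}. The reserve must not exhaust the hubs at any vertex. This is arranged by the iterated rounding method of Kir\'aly, Lau and Singh \cite{kls}; the short proof of the form needed here is included. For a vector $y$ write $y(S)=\sum_{b\in S}y_b$.

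\begin{lemma}\label{RoundLemma}
Let $y$ be a point in the base polytope of a matroid. Let $(S_u)$ be a family of subsets of the ground set such that each element lies in at most $\Delta$ of them, where $\Delta\geq1$. Then there is a base $R$ with $|R\cap S_u|\leq y(S_u)+2\Delta$ for all $u$.
\end{lemma}

\proof
A point $x$, initially equal to $y$, will be moved through faces of decreasing dimension. Let $K$ be the smallest face containing $x$ and let $I$ be the set of non-integral coordinates of $x$. The other coordinates are constant on $K$. Suppose $I\neq\emptyset$ and call $u$ {\em active} if $|S_u\cap I|>2\Delta$. Fewer than $|I|/2$ indices are active.

The affine hull of a face of a base polytope is obtained by prescribing integer coordinate sums on the blocks of a partition of the ground set (see \cite{edm,frank}). A block which meets $I$ contains at least two elements of $I$, and so $\dim K\geq|I|/2$. Thus $x$ can be moved along a line to the relative boundary of $K$ without changing $x(S_u)$ for any active $u$.

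The process ends at the incidence vector of a base $R$. When $u$ is first inactive, $x(S_u)$ still equals $y(S_u)$. After this at most $2\Delta$ coordinates in $S_u$ change, each by less than $1$.
\endproof

A {\em label} is a pair $(\sigma,i)$ with $\sigma\in\{+,-\}$ and $i\in\{1,\ldots,d\}$. The choice of a minimal set for a count with an additive offset, in the next proof, goes back to Mader \cite{mader}. The use of the local lemma follows the treatment of domatic partitions in \cite{fhks}.

\begin{theorem}\label{SchemeTwo}
Let $d\geq1$ and let $G=(V,E)$ satisfy $|E|\geq6000\,d(1+\ln d)|V|$. Then there exist disjoint vertex sets $Y^+,Y^-,R,S$ with $Y=Y^+\cup Y^-$ non-empty, sets $M_b^+\subseteq Y^+$ and $M_b^-\subseteq Y^-$ of at least $d$ neighbours each for every $b\in R\cup S$, and a label for every $b\in S$, with the following properties.
\begin{enumerate}[(i)]
\item For each sign $\sigma$, each $u\in Y^\sigma$ and each $i$, there exists $b\in S$ with label $(\sigma,i)$ such that $u\in M_b^\sigma$.
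\item Every partition of $Y$ into $t$ parts, each of size at least $d$, is crossed by at least $d(t-1)$ of the sets $M_b=M_b^+\cup M_b^-$ with $b\in R$.
\end{enumerate}
\end{theorem}

\proof
Let $\lambda=\lceil4\ln d\rceil+6$ and $c=2\lambda+9$, so that $256cd\leq6000\,d(1+\ln d)$. Lemma \ref{SampleLemma}, with $m=2$ and $h=2d$, gives sets $A^+,A^-,B$. Let $A=A^+\cup A^-$, and for each $b\in B$ fix sets $N_b^+\subseteq A^+$ and $N_b^-\subseteq A^-$ of exactly $2d$ neighbours each.

{\bf Step (1)} {\em The set $Y$.} For $Z\subseteq A$ define
\[g_b(Z)=\frac1d\max\big\{0,\ \min(|N_b^+\cap Z|,|N_b^-\cap Z|)-d\big\}\in[0,1]\]
and $g(Z)=\sum_{b\in B}g_b(Z)$. Note that $g(A)=|B|>c|A|$. Let $Y$ be a minimal subset of $A$ with $|Y|>d$ and $g(Y)\geq c(|Y|-d)$. Since $g(Y)>0$, it follows that $|Y|\geq2d+2$. Set $Y^\pm=Y\cap A^\pm$ and $B'=\{b:g_b(Y)>0\}$. For $b\in B'$ set $M_b^\pm=N_b^\pm\cap Y$; each of these sets has more than $d$ and at most $2d$ elements.

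Let $u\in Y$. By minimality, $g(Y)-g(Y\setminus\{u\})>c$. A vertex $b$ contributes to this difference only if $b\in B'$ and $u\in M_b$, and it then contributes at most $1/d$. So a set $S_u\subseteq B'$ of exactly $cd$ vertices may be chosen such that $u\in M_b$ for all $b\in S_u$. Each $b$ lies in at most $4d$ of the sets $S_u$.

{\bf Step (2)} {\em The reserve $R$.} For non-empty $F\subseteq B'$ let $M(F)=\bigcup_{b\in F}M_b$ and $f(F)=|M(F)|-d$. This function is positive, non-decreasing and submodular on intersecting pairs. By a theorem of Edmonds (see \cite{edm,frank}), the sets $F$ such that $|F'|\leq f(F')$ for all non-empty $F'\subseteq F$ are the independent sets of a matroid. Its rank function $r(F)$ is the minimum of $|F_0|+\sum_{j\geq1}f(F_j)$ over partitions of $F$ into a possibly empty set $F_0$ and non-empty sets $F_1,F_2,\ldots$.

For $b\in B'$ define
\[y_b=\frac{|Y|-d}{g(Y)}\,g_b(Y)\leq\frac{g_b(Y)}c\leq\frac1c.\]
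Then $y(B')=|Y|-d$, and so $y(F)\leq f(F)$ whenever $M(F)=Y$. If $F\neq\emptyset$ and $M(F)\neq Y$ then $g_b(M(F))=g_b(Y)$ for all $b\in F$, and minimality gives $y(F)\leq g(M(F))/c<f(F)$. Hence $y(F)\leq r(F)$ for all $F$. Since $r(B')\leq|Y|-d$, the matroid has rank $|Y|-d$ and $y$ lies in its base polytope.

By Lemma \ref{RoundLemma}, with $\Delta=4d$, there is a base $R$ with $|R\cap S_u|\leq d+8d$ for all $u$. Now $|R|=|Y|-d$, and a set $P\subseteq Y$ with $|P|\geq d$ contains $M_b$ for at most $|P|-d$ members $b$ of $R$. This proves (ii).

{\bf Step (3)} {\em The labels.} Let $S=B'\setminus R$. For each $u\in Y$ choose $S_u'\subseteq S_u\setminus R$ with $|S_u'|=(c-9)d=2\lambda d$. Label the vertices of $S$ independently and uniformly at random. For $u\in Y^\sigma$ and $1\leq i\leq d$, consider the event that no vertex of $S_u'$ has label $(\sigma,i)$. It has probability $(1-\frac1{2d})^{2\lambda d}\leq e^{-\lambda}$. It shares a random label with at most $2\lambda d\cdot4d\cdot d$ of these events, including itself. Since
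\[e\cdot8\lambda d^3e^{-\lambda}\leq8e^{-5}\,\frac{4\ln d+6}{d}\leq48e^{-5}<1,\]
the Lov\'asz local lemma (\cite[Chapter 5]{as}) provides a labelling for which none of the events occurs. This proves (i).
\endproof


\section{Frameworks in $(\bR^d,\|\cdot\|)$}\label{sec:general}
Let $X=(\bR^d,\|\cdot\|)$ have finitely many linear isometries. Denote by $\D$ the set of points at which the norm is differentiable. The derivative $n(\xi)\in X^*$ at $\xi\in\D$ is called the {\em normal} at $\xi$. The complement of $\D$ is null and $n$ is continuous on $\D$ (\cite[Theorem 25.5]{rock}). Also $n(t\xi)=\operatorname{sgn}(t)\,n(\xi)$ for $t\neq0$. The normals are bounded and satisfy $n(\xi)\xi=\|\xi\|$, and so they span $X^*$.

A placement $p:V\to X$ of a graph $G=(V,E)$ is {\em well-positioned} if $p(v)-p(w)\in\D$ for each edge $vw$. An {\em infinitesimal flex} is then a map $\phi:V\to X$ such that
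\[n(p(v)-p(w))\,(\phi(v)-\phi(w))=0\quad\text{for all }vw\in E.\]
The placement is {\em rigid} if it is well-positioned and every infinitesimal flex is constant. The graph is {\em rigid} if it has a rigid placement, and a vertex set is {\em rigid} if it induces a rigid subgraph. Single vertices are rigid. A rigid set with $k\geq2$ vertices spans at least $d(k-1)$ edges, and so $k\geq2d$.

The continuity of $n$ gives the following principle, which is used without further comment. If $p$ is a rigid placement of a spanning subgraph of $G$, then almost every placement in some neighbourhood of $p$ is an injective rigid placement of $G$. In particular, coincident vertices and unused edges may be ignored when constructing placements.

\subsection{Rigidity preservation for unions of rigid sets}
Let $V_1,\ldots,V_t$ be disjoint rigid sets in $G$. Fix a non-empty bounded open set $U$ of placements of $V_1\cup\cdots\cup V_t$, almost all of which restrict to a rigid placement of every $V_a$. These restrictions remain rigid when they are translated or rescaled separately.

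\begin{lemma}\label{ShrinkLemma}
Let $H$ be a rigid graph on $\{1,\ldots,t\}$ such that $G$ has an edge between $V_a$ and $V_b$ for each edge $ab$ of $H$. Then $V_1\cup\cdots\cup V_t$ is rigid.
\end{lemma}

\proof
Let $r$ be a rigid placement of $H$ and set $p(v)=r(a)+\eta x(v)$ for $v\in V_a$. For each $\eta>0$ and almost every $x\in U$, the placement $p$ is well-positioned and each flex is constant on every $V_a$. As $\eta\to0$, the normal of an edge between $V_a$ and $V_b$ tends to the normal of $ab$ in $(H,r)$. So for small $\eta$ these constants agree.
\endproof

The next proposition does not require a rigid placement of the contracted graph to be known. Its proof uses the classical relation between the Monge--Amp\`ere operator and mixed volumes (compare \cite{pr}).

\begin{proposition}\label{ForestProp}
Let $F$ be a forest in $G$, each edge of which joins two different sets $V_a$. Suppose that contracting the sets $V_a$ turns $F$ into an edge-disjoint union of $d$ spanning trees $T_1,\ldots,T_d$ on $\{1,\ldots,t\}$. Then $V_1\cup\cdots\cup V_t$ is rigid.
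\end{proposition}

\proof
Assume $t\geq2$ and let $\T=\{\tau\in X^t:\tau_1=0\}$, so that $\dim\T=d(t-1)=|F|$. For an edge $e=vw$ of $F$, with $v\in V_a$ and $w\in V_b$, define $\pi_e:\T\to X$ by $\pi_e\tau=\tau_a-\tau_b$, and let $o_e(p)=p(v)-p(w)$. Since $F$ is a forest, the linear map $p\mapsto(o_e(p))_{e\in F}$ is onto $X^F$. So it maps $U$ to an open set $O$. Consider the determinant of $|F|$ functionals on $\T$,
\[J(o,\tau)=\det\big(n(o_e+\pi_e\tau)\circ\pi_e\big)_{e\in F}.\]
Suppose $J$ is non-zero on a subset of $O\times\T$ of positive measure. Then $p\in U$ and $\tau$ can be chosen so that translating each $V_a$ by $\tau_a$ gives a well-positioned placement, rigid on every $V_a$, with $J(o(p),\tau)\neq0$. This placement is rigid. It remains to exclude the possibility that $J=0$ almost everywhere on $O\times\T$.

Suppose this is so, and choose open balls $O_e$ whose product lies in $O$. Let $\beta_e$ be a smooth probability density with compact support in $O_e$ and put
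\[N_e(x)=\int\|x+o\|\,\beta_e(o)\,do.\]
Each $N_e$ is smooth and convex, and differs from the norm by a bounded function. The determinant is linear in each row, so Fubini's theorem gives
\[\det\big(dN_e(s_e+\pi_e\tau)\circ\pi_e\big)_{e\in F}=0\]
for all sufficiently small $s_e\in X$ and all $\tau\in\T$. Differentiate once with respect to each $s_e$, at $s=0$. Writing $H_e$ for the Hessian of $N_e$ at $\pi_e\tau$, this gives
\begin{equation}\label{Transversal}
\det\big(\pi_e^TH_e\xi_e\big)_{e\in F}=0\quad\text{for all vectors }\xi_e\in X.
\end{equation}

For positive numbers $\lambda_e$ let $\Psi(\tau)=\sum_e\lambda_eN_e(\pi_e\tau)$. Its Hessian is $\sum_e\lambda_e\pi_e^TH_e\pi_e$. Expanding by columns and using (\ref{Transversal}) shows that the coefficient of $\prod_e\lambda_e$ in the Hessian determinant vanishes at every $\tau$.

On the other hand, let $K_e=\{f\circ\pi_e:f\in X^*,\ \|f\|\leq1\}$ and $K=\sum_e\lambda_eK_e$. The convex function $\Psi$ differs from the support function of $K$ by a bounded function. So the image of its gradient is contained in $K$ and contains the interior of $K$. Hence
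\[\int_\T\det\Big(\sum_e\lambda_e\pi_e^TH_e\pi_e\Big)\,d\tau=\vol\Big(\sum_e\lambda_eK_e\Big).\]
Both the integrand and the right hand side are homogeneous polynomials of degree $|F|$ in the $\lambda_e$. A coefficient of such a polynomial is a fixed linear combination of finitely many of its values at positive points. So coefficients may be compared, and the mixed volume of the bodies $K_e$ is zero.

However, a mixed volume is positive if the bodies contain segments with linearly independent directions (\cite[\S5.1]{sch}). Let $f_1,\ldots,f_d$ be a basis of $X^*$. If $e\in T_i$ then $K_e$ contains a segment in the direction $f_i\circ\pi_e$, and these directions are independent because each $T_i$ is a tree. This is a contradiction.
\endproof

\subsection{Rigid subgraphs of dense graphs}
The first construction scheme needs one rigid framework as a model. This is the only place where the finiteness of the linear isometry group is used. Let $m(d)=(2d+1)2^{d^2+d}$.

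\begin{proposition}\label{BaseProp}
For some $m$ with $2\leq m\leq m(d)$, the complete graph $K_m$ is rigid in $X$.
\end{proposition}

\proof
Choose $\xi_1,\ldots,\xi_d\in\D$ with linearly independent normals. Choose $\epsilon>0$, less than $\frac12\min_j\|\xi_j\|$, so that $\det(n(\xi_1'),\ldots,n(\xi_d'))$ is bounded away from zero for $\xi_j'\in\D$ with $\|\xi_j'-\xi_j\|<2\epsilon$. Let $Q$ be the set of subset sums of $\xi_1,\ldots,\xi_d$ and choose $\rho$ with $\rho\epsilon>2\epsilon+\operatorname{diam}Q$.

Let $w_1,\ldots,w_d$ be a basis consisting of extreme points of the unit ball, and write $\rho\xi_j=\sum_l\alpha_{jl}w_l$. Let $\Gamma$ be the set of subset sums of the $d^2$ vectors $\alpha_{jl}w_l$, and let $Z=Q+\Gamma$. Then $|Z|\leq2^{d^2+d}$. For $z\in Z$ let $B_z$ be the open ball with centre $z$ and radius $\epsilon$, and let $\Omega=\bigcup_zB_z$.

Call a finite set $Y\subseteq\Omega$ {\em admissible} if it meets every $B_z$ and the differences of its distinct points lie in $\D$. Let $\F(Y)$ be the space of flexes of the complete framework on $Y$. For each $z\in Z$ and each $j$, one of the points $z\pm\xi_j$ lies in $Z$. So an admissible set contains points $y_1,\ldots,y_d$ such that, for all $y\in B_z$, the normals $n(y-y_j)$ form a basis whenever they are defined. It follows that the restriction map $\F(Y')\to\F(Y)$ is injective whenever $Y\subseteq Y'$ are admissible.

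Start with an admissible set of at most $|Z|$ points. As long as adding one or two points gives an admissible set with a smaller flex space, add them. This ends with an admissible set $Y$ of size at most $(2d+1)|Z|\leq m(d)$. Let $\phi\in\F(Y)$. It will be shown that $\phi$ is constant.

By the choice of $Y$, the flex $\phi$ extends uniquely to every admissible set obtained by adding at most two points. This defines $\phi$ almost everywhere on $\Omega$. On $B_z$ it is given by solving the equations $n(y-y_j)(\phi(y)-\phi(y_j))=0$, so it is bounded and measurable. Moreover,
\begin{equation}\label{PairEq}
n(y-y')(\phi(y)-\phi(y'))=0
\end{equation}
for almost all $(y,y')\in\Omega^2$, and for every $y\in Y$ and almost all $y'\in\Omega$.

Let $\psi$ be a mollification of $\phi$, defined on a slightly smaller ball inside $B_z$. Then $\psi$ is smooth and satisfies (\ref{PairEq}) whenever $y-y'\in\D$. So its derivative $A$ at any point satisfies $n(\xi)A\xi=0$ for all $\xi\in\D$. For almost every $\xi$, the locally Lipschitz function $s\mapsto\|e^{sA}\xi\|$ therefore has zero derivative almost everywhere. Thus the maps $e^{sA}$ are isometries, and so $A=0$. It follows that $\phi$ is almost everywhere equal to a constant $c_z$ on $B_z$.

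Suppose $z,z'\in Z$ and $z-z'$ is a non-zero multiple of some $w_l$. By (\ref{PairEq}), the vector $a=c_z-c_{z'}$ is annihilated by almost all normals near $z-z'$. So $\|z-z'+sa\|$ is constant for small $|s|$, and $a=0$ because $w_l$ is extreme. Hence $c_z=c_q$ for all $q\in Q$ and $z\in q+\Gamma$.

Now let $q,q'\in Q$ and apply (\ref{PairEq}) to the balls with centres $q+\rho\xi_j\in q+\Gamma$ and $q'$. By the choice of $\rho$, the vector $c_q-c_{q'}$ is annihilated by the normal at some point within $\epsilon$ of $\xi_j$. This holds for each $j$, and so $c_q=c_{q'}$. Thus $\phi$ is almost everywhere equal to a single constant $c$ on $\Omega$. Finally, if $y\in Y$ then (\ref{PairEq}) shows that $\phi(y)-c$ is annihilated by almost all normals near the origin. These span $X^*$, and so $\phi(y)=c$.
\endproof

\begin{proposition}\label{DenseProp}
If $G=(V,E)$ satisfies $|E|\geq32d\,m(d)^2|V|$ then $G$ has a rigid subgraph with at least two vertices.
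\end{proposition}

\proof
Let $z_1,\ldots,z_m$ be a rigid placement of $K_m$ given by Proposition \ref{BaseProp}. Apply Proposition \ref{SchemeOne}, and place every vertex $u\in Y_j$ at $p(u)=z_j$.

Let $b\in B$. Consider a position $y$ for $b$, and $d+1$ vertices $u\in M_b$, such that the normals $n(y-p(u))$ are defined and span $X^*$. They satisfy a non-zero relation $\sum_u\omega_un(y-p(u))=0$. A flex $\phi$ of any framework containing these $d+1$ edges satisfies
\[\sum_u\omega_un(y-p(u))\phi(u)=0,\]
and $\phi(b)$ is determined by the values $\phi(u)$. Let $\Lambda_b$ be the set of all functionals of $\phi$ which arise in this way. They vanish if $\phi$ is constant on $M_b$.

For the converse, let $u,u'\in M_b$ be distinct. The normals at a vertex of a rigid framework span $X^*$. So there exist $u_2,\ldots,u_d\in M_b$ such that $n(p(u)-p(u'))$ and the normals $n(p(u)-p(u_l))$ form a basis. Use the vertices $u,u',u_2,\ldots,u_d$. Let $y\to p(u)$, through points where all the normals are defined, in such a way that the direction of $y-p(u)$ tends to that of $p(u')-p(u)$. With the normalisation $\omega_u=1$, the resulting functionals converge to
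\[\phi\mapsto n(p(u)-p(u'))(\phi(u')-\phi(u)).\]
So the span of $\Lambda_b$ contains every edge constraint of the rigid framework on $M_b$. Hence the common kernel of $\Lambda_b$ consists of the maps which are constant on $M_b$.

Apply Lemma \ref{RadoLemma}, with each $\P_i$ the partition of $Y$ into single vertices. Place each hub for which a functional is chosen at the corresponding position, with the corresponding $d+1$ edges. Every flex of the resulting framework is constant on $Y$, and hence also on the hubs.
\endproof

\subsection{Proof of Theorem \ref{GeneralThm}}

\begin{definition}
A {\em reduced partition} of $G$ is a partition of its vertex set into rigid sets, called {\em bodies}, with as few parts as possible. The {\em crossing graph} consists of the edges which join different bodies, together with their end vertices.
\end{definition}

No union of two or more bodies is rigid, and $G$ is rigid exactly when there is only one body.

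\begin{lemma}\label{CountLemma}
Let $G$ have a reduced partition with $t\geq2$ bodies, and let $F$ be a maximal forest in the crossing graph.
\begin{enumerate}[(i)]
\item $|F|<d(t-1)$.
\item If $G$ is $k$-connected then every body with at least $k$ vertices contains at least $k$ vertices of the crossing graph.
\item Suppose $d\geq2$ and $G$ is $2d$-connected, and let $s$ be the number of single-vertex bodies. Then $s\geq1$, and these bodies together with the bodies adjacent to them number at most $5ds$.
\end{enumerate}
\end{lemma}

\proof
$(i)$ Otherwise, choose a minimal collection of $t'\geq2$ bodies which spans at least $d(t'-1)$ edges of $F$, and keep exactly $d(t'-1)$ of these edges. By minimality and the theorem of Nash-Williams and Tutte \cite{nw,tut}, they become an edge-disjoint union of $d$ spanning trees after contraction. By Proposition \ref{ForestProp} the union of these bodies is rigid, a contradiction.

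$(ii)$ The vertices of a body which lie in the crossing graph either make up the whole body or form a vertex cut of $G$.

$(iii)$ Let $P$ be the set of vertices of the crossing graph which lie in bodies with more than one vertex. Such bodies have at least $2d$ vertices, so $|P|\geq2d(t-s)$ by $(ii)$. Let $P_1$ be the set of vertices in $P$ which are adjacent to a single-vertex body.

Every component of the crossing graph has at least two vertices. A component which meets $P_1$ has at least four, since it contains a single-vertex body and all of its neighbours. A tree with $j$ vertices has at least $j/2$ edges if $j\geq2$, and at least $3j/4$ edges if $j\geq4$. Hence
\[d(t-1)>|F|\geq\tfrac12|P|+\tfrac14|P_1|\geq d(t-s)+\tfrac14|P_1|.\]
Thus $|P_1|<4d(s-1)$, and the result follows.
\endproof

\begin{proof}[Proof of Theorem \ref{GeneralThm}]
$(C)$ $(i)\Rightarrow(ii)$ If $(ii)$ fails then, by \cite{nw,tut}, there is a partition of the vertex set of $G$ into $t$ parts which is crossed by fewer than $d(t-1)$ edges. Every well-positioned placement then has a non-constant flex which is constant on each part.

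$(ii)\Rightarrow(i)$ Apply Proposition \ref{ForestProp} to the edges of the $d$ trees.

$(B)$ This is the construction of \cite{ly}, adapted to the present count. Replace each vertex of $K_{2d-1,2d-1}$ by a large complete graph, attaching the original edges so that they are pairwise disjoint. Deleting at most $2d-2$ vertices destroys at most $2d-2$ original edges. Since $K_{2d-1,2d-1}$ is $(2d-1)$-edge-connected, the new graph is $(2d-1)$-connected. The partition into $4d-2$ complete graphs is crossed by $(2d-1)^2<d(4d-3)$ edges, and so the graph is not rigid.

$(A)$ Let $\delta=\delta(d)=320\,d^3m(d)^2$. Suppose $G$ is $2d$-connected, has minimum degree at least $\delta$ and is not rigid. Take a reduced partition. Let $H$ be the simple graph whose vertices are the bodies counted in Lemma \ref{CountLemma}$(iii)$, two bodies being adjacent if $G$ has an edge between them.

By Proposition \ref{ForestProp}, a single-vertex body has fewer than $d$ edges to any other body. So it has degree at least $\delta/d$ in $H$, and
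\[|E(H)|\geq\frac{\delta s}{2d}\geq\frac{\delta}{10d^2}|V(H)|=32d\,m(d)^2|V(H)|.\]
By Proposition \ref{DenseProp}, $H$ has a rigid subgraph with at least two vertices. By Lemma \ref{ShrinkLemma} the union of the corresponding bodies is rigid, a contradiction.
\end{proof}


\section{Frameworks in $(\bR^d,\|\cdot\|_\infty)$}\label{sec:max}
An edge $vw$ of a framework in $\ell_\infty^d$ has {\em colour} $i$ if $|p_i(v)-p_i(w)|$ is positive and exceeds $|p_j(v)-p_j(w)|$ for all $j\neq i$. Its flex condition is then $\phi_i(v)=\phi_i(w)$. Thus a well-positioned placement is rigid if and only if the edges of each colour form a connected spanning subgraph (\cite{kp}).

The placements below are built on two scales. On the large scale, several colours are tied for certain edges. The ties are broken on the small scale by the following form of duality for the assignment problem. A placement is called {\em generic} if its coordinates are linearly independent over $\mathbb{Q}$.

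\begin{lemma}\label{AssignLemma}
Let $(a_{ej})$ be a real $k\times k$ matrix for which $\sum_ja_{\pi(j)j}$ is maximised by a unique permutation $\pi$. Then there exists $\theta\in\bR^k$ such that, for each $j$, the function $l\mapsto a_{\pi(j)l}+\theta_l$ has its unique maximum at $l=j$.
\end{lemma}

\proof
It is required that $\theta_l-\theta_j<a_{\pi(j)j}-a_{\pi(j)l}$ for all $l\neq j$. Regard the right hand side as the length of an arc from $j$ to $l$. By the uniqueness of $\pi$, every directed cycle has positive length. This remains true if all lengths are reduced by a small positive amount. Let $\theta_l$ be the distance from $1$ to $l$ for the reduced lengths.
\endproof

\subsection{Rigid subgraphs of dense graphs}
Rigid frameworks are obtained in \cite{klm}, for the Euclidean norm, by dividing the vertices among the coordinate directions. Here only the hubs are assigned a direction, and the other colours at a hub come from breaking ties.

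\begin{proposition}\label{MaxDenseProp}
Let $d\geq1$. If $G=(V,E)$ satisfies $|E|\geq6000\,d(1+\ln d)|V|$ then $G$ has a subgraph with at least two vertices which is rigid in $\ell_\infty^d$.
\end{proposition}

\proof
Apply Theorem \ref{SchemeTwo} and identify the signs $\pm$ with $\pm1$. Let $x$ be a generic placement of $Y$, let $\mathbf 1=(1,\ldots,1)$, and let $\eta>0$ be small. Set
\[p(u)=\sigma\mathbf 1+\eta x(u)\quad\text{for }u\in Y^\sigma.\]

First, for each $b\in R\cup S$ and each label $(\sigma,i)$, a position for $b$ will be found such that,
\begin{enumerate}[(a)]
\item all edges from $b$ to $M_b^\sigma$ have colour $i$, and,
\item some $d$ edges from $b$ to $M_b^{-\sigma}$ have the colours $1,\ldots,d$.
\end{enumerate}
Choose $u_1,\ldots,u_d\in M_b^{-\sigma}$. Define $s_i=-\sigma$ and $s_j=\sigma$ for $j\neq i$. Since $x$ is generic, Lemma \ref{AssignLemma} applies to the matrix $a_{ej}=-s_jx_j(u_e)$ and gives a vector $\theta$. Put
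\[p_j(b)=-\sigma+s_j+\eta s_j\theta_j\quad\text{for }j=1,\ldots,d.\]
For small $\eta$,
\[|p_j(b)-p_j(u_e)|=1+\eta(a_{ej}+\theta_j),\]
which gives (b). If $u\in M_b^\sigma$ then $|p_j(b)-p_j(u)|$ is $3+O(\eta)$ for $j=i$ and $1+O(\eta)$ otherwise, which gives (a). One value of $\eta$ serves for all hubs and labels.

Let $W(b,\sigma,i)$ consist of $M_b^\sigma$ together with the vertex $u_e$ whose edge has colour $i$. If $b$ is placed according to the label $(\sigma,i)$ then the $i$th coordinate of every flex is constant on $W(b,\sigma,i)$.

Place each $b\in S$ according to its label. For each $i$, let $\P_i$ be the finest partition of $Y$ which is crossed by no set $M_b^\sigma$, where $b\in S$ has label $(\sigma,i)$. The $i$th coordinate of every flex is constant on the parts of $\P_i$. By Theorem \ref{SchemeTwo}$(i)$ these parts have size at least $d$. So, by Theorem \ref{SchemeTwo}$(ii)$, the family $(M_b)_{b\in R}$ satisfies the crossing hypothesis of Lemma \ref{RadoLemma}.

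For $b\in R$ let $\Lambda_b$ consist of the functionals $\phi\mapsto\phi_i(u)-\phi_i(w)$, where $(\sigma,i)$ is any label and $u,w\in W(b,\sigma,i)$. For each $i$, the sets $W(b,+,i)$ and $W(b,-,i)$ intersect and have union $M_b$. So the common kernel of $\Lambda_b$ consists of the maps which are constant on $M_b$.

Choose functionals as in Lemma \ref{RadoLemma}. Place each $b\in R$ for which a functional is chosen according to the corresponding label, and omit the rest of $R$. Every flex of the resulting framework is constant on $Y$. By (b), it takes the same value at every hub.
\endproof

\subsection{Rigidity preservation for parallel edges}
Contracting rigid sets creates parallel edges, and Lemma \ref{ShrinkLemma} uses only one edge from each parallel class. For the $\ell^\infty$ norm, high multiplicity can instead be exchanged for a lower dimension.

\begin{proposition}\label{LiftProp}
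Let $1\leq\mu\leq d$ and $k=\lceil d/\mu\rceil$. Let $V_1,\ldots,V_t$ be disjoint vertex sets in $G$ which are rigid in $\ell^d_\infty$. Suppose there exists a graph $H$ on $\{1,\ldots,t\}$ with the following properties.
\begin{enumerate}[(i)]
\item $H$ is rigid in $\ell^k_\infty$.
\item For each edge $ab$ of $H$ there are at least $\mu$ edges of $G$ between $V_a$ and $V_b$.
\end{enumerate}
Then $V_1\cup\cdots\cup V_t$ is rigid in $\ell_\infty^d$.
\end{proposition}

\proof
Partition $\{1,\ldots,d\}$ into non-empty blocks $J_1,\ldots,J_k$ of size at most $\mu$. Let $r$ be a rigid placement of $H$ in $\ell^k_\infty$, and let $T_l$ be a spanning tree of $H$ whose edges have colour $l$. Let $x$ be a generic placement of $V_1\cup\cdots\cup V_t$ which is rigid on each $V_a$. Define
\[p_j(v)=r_l(a)+\eta\big(x_j(v)+\tau_j(a)\big)\quad\text{for }v\in V_a\text{ and }j\in J_l,\]
where the translations $\tau(a)$ are still to be chosen. Each $V_a$ is placed rigidly.

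Let $ab\in T_l$, with $r_l(a)>r_l(b)$. Choose $|J_l|$ distinct edges $e=v_ew_e$ of $G$ with $v_e\in V_a$ and $w_e\in V_b$. For small $\eta$, the colour of $e$ is the index $j\in J_l$ which maximises
\[x_j(v_e)-x_j(w_e)+\tau_j(a)-\tau_j(b),\]
provided this index is unique. The pairs $(v_e,w_e)$ are distinct and $x$ is generic. So different bijections between these edges and $J_l$ have different total weights in the matrix $(x_j(v_e)-x_j(w_e))$. Lemma \ref{AssignLemma} therefore supplies values of $\tau_j(a)-\tau_j(b)$, for $j\in J_l$, which give the chosen edges all the colours in $J_l$.

For each $j\in J_l$, one difference of $\tau_j$ has now been prescribed on each edge of the tree $T_l$, and these prescriptions can be met simultaneously. The edges of colour $j$ then connect each $V_a$, and join these sets along $T_l$.
\endproof

\subsection{Proof of Theorem \ref{MaxThm}}

\begin{lemma}\label{SparseLemma}
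Let $d\geq2$. In a reduced partition for $\ell_\infty^d$, any $t'\geq1$ bodies span fewer than $12000\,Lt'$ edges of the crossing graph.
\end{lemma}

\proof
Let $H_\mu$ be the simple graph on these bodies in which two bodies are adjacent if $G$ has at least $\mu$ edges between them. By Proposition \ref{LiftProp}, for $1\leq\mu\leq d$ no subgraph of $H_\mu$ with at least two vertices is rigid in dimension $k=\lceil d/\mu\rceil$. A single edge is rigid in dimension $1$, and so $H_d$ has no edges. For $\mu<d$, note that $k\leq\min(d,2d/\mu)$. So Proposition \ref{MaxDenseProp} gives
\[|E(H_\mu)|<12000\,\frac d\mu(1+\ln d)\,t'.\]
The number of edges to be counted is $\sum_{\mu<d}|E(H_\mu)|$, and $\sum_{\mu<d}1/\mu\leq1+\ln d$.
\endproof

\begin{proof}[Proof of Theorem \ref{MaxThm}]
Let $C=144000$. Suppose $G$ is not rigid and take a reduced partition, which has $t\geq2$ bodies. Let $\delta$ be the minimum degree of $G$. In each case a contradiction to Lemma \ref{SparseLemma} will be obtained.

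$(A)$ Each spanning tree has at least $t-1\geq t/2$ edges in the crossing graph. So this graph has at least $CLt/2$ edges.

$(B)$ Let $k=\lceil(2+\varepsilon)d\rceil\leq3d$, and let $s$ be the number of bodies with fewer than $k$ vertices. A maximal forest in the crossing graph has at least half as many edges as that graph has vertices. So Lemma \ref{CountLemma}$(i)$ and $(ii)$ give $k(t-s)/2<dt$, and hence
\[s>\frac{\varepsilon}{2+\varepsilon}\,t\geq\frac{\varepsilon t}3.\]
At least $\delta-3d\geq\delta/2$ edges leave each of these $s$ bodies. So the crossing graph has at least $\delta s/4>CLt/12$ edges.

$(C)$ Let $s\geq1$ be the number of single-vertex bodies. The $t'\leq5ds$ bodies counted in Lemma \ref{CountLemma}$(iii)$ span at least $\delta s/2\geq CLt'/10$ edges of the crossing graph.
\end{proof}

The two logarithmic factors in Theorem \ref{MaxThm}(A) have separate origins. One comes from Step (3) of Theorem \ref{SchemeTwo}, where every vertex must meet a hub of every colour. The other comes from the sum over multiplicities in Lemma \ref{SparseLemma}. Removing both would prove the $\ell^\infty$ case of the conjecture of Kitson and Power up to a constant factor. It would also be of interest to know whether the methods extend to the over-braced symmetric frameworks discussed at the end of \cite{ks}. In that setting, rigid sets in the same orbit can no longer be translated independently, and so Proposition \ref{ForestProp} does not apply directly.

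\end{document}
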